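\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cW}{\mathcal W}
\newcommand{\Pf}{P_{\mathrm f}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ran}{Ran}
\renewcommand{\Re}{\operatorname{Re}}

\title[The Fr\"ohlich polaron in a magnetic field]{The Fr\"ohlich Polaron in a magnetic field:\\ infinitely many bound states at every total momentum}
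\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the three-dimensional Fr\"ohlich polaron in a constant magnetic field, at fixed total momentum along the field and with the Landau degeneracy removed. For every coupling $\alpha>0$, every field strength $B>0$ and every momentum, we prove that there are infinitely many eigenvalues below the one-phonon threshold. In particular, a ground state always exists. This establishes, at arbitrary coupling, the infinite series of electron-phonon bound states predicted at weak coupling by Levinson and collaborators in the 1970s. The $n$-th binding energy is at least $(2-o(1))\alpha^2B^{-2}n^{-4}$. Our trial states consist of a fully interacting polaron and one phonon with large momentum transverse to the field.
\end{abstract}

\maketitle

\section{Introduction and main results}

An electron in a polar crystal dresses itself with optical phonons and forms a polaron. One can ask whether this quasi-particle is able to bind a further phonon. Without external fields and in three dimensions, it often is not: there are no excited bound states at weak coupling \cite{Seiringer,Mitrouskas}, and at large total momentum there is not even a ground state \cite{Schmidt}. It was predicted more than fifty years ago that a magnetic field changes the answer and produces an infinite series of electron-phonon bound states \cite{LR1,LR2}. In this paper we prove this for all values of the parameters.

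Let $\alpha>0$ be the coupling constant, and let $A$ be a vector potential of the field $(0,0,B)$, $B>0$. On $L^2(\R^3)\otimes\cF$, where $\cF$ is the phonon Fock space, the Hamiltonian is
\[
 \mathbb H=\frac12(-i\nabla-A(x))^2+\cN+\Phi(e^{-ik\cdot x}g),
 \qquad g(k)=\frac{\sqrt\alpha}{\sqrt2\,\pi|k|}.
\]
Here $\cN$ is the number operator and $\Phi(f)=a(f)+a^*(f)$. Conjugation with $e^{ix\cdot\Pf}$, where $\Pf$ is the phonon momentum, removes $x$ from the interaction and subtracts $\Pf$ from the kinetic momentum. The first two components of $-i\nabla-A$ have commutator $iB$. Hence $L^2(\R^2)\simeq L^2(\R)\otimes L^2(\R)$, where they act trivially on the first factor and as
\[
 D_1=By,\qquad D_2=-i\partial_y
\]
on the second. The first factor carries the Landau degeneracy. A Fourier transform in $x_3$ now gives $\mathbb H\simeq1\otimes\int^\oplus_\R H(P)\dd P$, with
\begin{equation}\label{eq:H}
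 H(P)=\frac12\sum_{j=1}^2(D_j-P_{\mathrm f,j})^2+\frac12(P-P_{\mathrm f,3})^2+\cN+\Phi(g)
 \qquad\text{on }\cH=L^2(\R)\otimes\cF.
\end{equation}
The number $P$ is the total momentum along the field. No ultraviolet cutoff is imposed, and \eqref{eq:H} is defined as a quadratic form; see Appendix~\ref{app}. We write
\[
 E(P)=\inf\spec H(P),\qquad E_0=\inf_{P\in\R}E(P),\qquad E_*=E_0+1.
\]
Thus $E_*$ is the least energy of a polaron together with one free phonon. Our main result is as follows.

\begin{theorem}\label{thm:main}
Let $\alpha>0$, $B>0$ and $P\in\R$. Then $\inf\spec_{\mathrm{ess}}H(P)=E_*$, and $H(P)$ has infinitely many eigenvalues $\lambda_1(P)\le\lambda_2(P)\le\dots$ below $E_*$. Listed with multiplicity, they satisfy
\begin{equation}\label{eq:main}
 \liminf_{n\to\infty}n^4\bigl(E_*-\lambda_n(P)\bigr)\ge\frac{2\alpha^2}{B^2}.
\end{equation}
In particular, $E(P)<E_*$ and $H(P)$ has a ground state for every $P$.
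\end{theorem}

The proof gives a finer bound, which involves two properties of the interacting polaron. We show in Section~\ref{sec:prelim} that $E(q_0)=E_0$ for some $q_0\in\R$. We also show that, for small $s$, the operator $H(q_0+s)$ has an eigenvalue $E_0+h(s)$ with a normalized eigenvector $\psi_s$, both analytic in $s$, such that $h(0)=0$. Fix one such branch. Its effective mass along the field is
\[
 m=1/h''(0)\in[1,\infty].
\]
Let $w_1\ge w_2\ge\dots$ be the non-zero eigenvalues of the partial trace of $|\psi_0\rangle\langle\psi_0|$ over $L^2(\R)$, so that $\sum_jw_j=1$. Finally, let $N(P,\delta)$ be the number of eigenvalues of $H(P)$ strictly below $E_*-\delta$.

\begin{theorem}\label{thm:count}
Along any sequence of pairs $(P,\delta)$ with $\delta\downarrow0$ and $\delta^{1/8}|P|\to\rho\in[0,\infty)$,
\begin{equation}\label{eq:count}
 \liminf\delta^{1/4}N(P,\delta)\ge\sum_j\left((2m)^{1/4}\sqrt{\frac{\alpha w_j}B}-\frac{\rho^2}{2B}\right)_+.
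\end{equation}
Moreover,
\begin{equation}\label{eq:gap}
 \liminf_{|P|\to\infty}P^8\bigl(E_*-E(P)\bigr)\ge32\,m\,w_1^2\alpha^2B^2.
\end{equation}
\end{theorem}

For $B=0$ the gap above the ground state energy closes at a finite momentum \cite{Schmidt}. By \eqref{eq:gap}, an arbitrarily weak field keeps it open, and it cannot decay faster than $P^{-8}$.

\begin{remark}
The estimates \eqref{eq:main}--\eqref{eq:gap} are lower bounds, and we do not prove matching upper bounds. We also do not prove that $q_0=0$, that $E_0$ is a simple eigenvalue, or that $m<\infty$. None of these facts is used. If $m=\infty$, the right sides in Theorem~\ref{thm:count} are to be read as $+\infty$.
\end{remark}

\subsection{Related work}
Electron-phonon bound states in a magnetic field were introduced by Levinson and his collaborators; see the reviews \cite{LR1,LR2}. Their analysis sums the diagrams that dominate near the threshold at small $\alpha$. It attributes binding to the one-dimensional density of states along the field. We are not aware of a proof of their prediction for any value of $\alpha$. On the rigorous side, L\"owen \cite{Lowen} studied existence and analyticity of the ground state at small momentum along the field, see also \cite{GL}. Frank and Geisinger \cite{FG} determined the ground state energy in strong fields.

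More is known for $B=0$. Spohn \cite{Spohn} showed that a ground state exists at all momenta in one and two dimensions, see also \cite{Moller}. In three dimensions, Seiringer \cite{Seiringer} excluded excited eigenvalues at weak coupling and zero momentum, and Mitrouskas \cite{Mitrouskas} recently completed this result to all momenta. Mitrouskas and Seiringer \cite{MS} proved that the number of excited eigenvalues diverges as $\alpha\to\infty$. Theorem~\ref{thm:main} gives infinitely many at each fixed $\alpha$.

Our starting point is the work of Schmidt \cite{Schmidt}, who proved that for $B=0$ and any $\alpha$ there is no ground state at large total momentum. He describes states near the threshold by a fully interacting polaron and one phonon of large momentum. We take from \cite{Schmidt} the map $J$ that creates these states and the identities for it in Proposition~\ref{prop:channel}. In that work the residual interaction only needs to be small. Here we have to find its sign and its leading term.

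Finally, a non-zero attractive potential in a constant magnetic field is known to produce infinitely many eigenvalues, which can be counted by Toeplitz operators \cite{AHS,Raikov}. Our counting argument is of this type. There is no external potential in \eqref{eq:H}, however, and the number of particles is not conserved.

\subsection{Proof strategy}
The following discussion is heuristic. Let $\varphi_k$ be the polaron state that remains when a phonon takes away the momentum $k=(z,P-q_0-s)$, with $z\in\R^2$ and $s$ small. As in \cite{Schmidt}, consider
\[
 Jf=\int\mathrm dk\,f(k)\,a^*(k)\varphi_k.
\]
Up to a residual interaction, $Jf$ has energy $E_*+h(s)$. The key observation is that $h$ does not depend on $z$. A change of the transverse momentum only moves the center of the cyclotron orbit. The phonon can therefore have arbitrarily large momentum at \emph{every} value of $P$. This provides a small parameter at any coupling.

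For large $|k|$, two processes dominate the residual interaction. The electron may absorb the phonon and emit it again, or it may emit a second phonon before absorbing the first. In both cases the intermediate state has energy close to $|k|^2/2$. Each process contributes $-2g(k)^2/|k|^2$ times the overlap $\ip{\varphi_k}{\varphi_{k'}}$, which is a positive semi-definite kernel. The interaction is thus attractive and of order $|k|^{-4}$.

In \cite{Schmidt} a weak interaction cannot bind, because $1/h$ is integrable near its singularity in three dimensions. Here $s$ is one-dimensional, and $\int(h+\delta)^{-1}\dd s$ is of order $\delta^{-1/2}$. Phonons with $|z|$ of order $L=\delta^{-1/8}$ should therefore be bound with energy of order $\delta$. This region contains about $L^2/B$ cyclotron orbits, which explains the power $\delta^{-1/4}$.

The main difficulty is the second process. It contains the resolvent of the full Hamiltonian, and it has no definite sign. We show that its deviation from the leading term has Hilbert--Schmidt norm $o(L)$ on the relevant energy scale. Such an error can affect only $o(L^2)$ eigenvalues.

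Section~\ref{sec:prelim} collects the tools and shows that the spectrum below $E_*$ is discrete. Section~\ref{sec:channel} constructs $J$. In Section~\ref{sec:counting} we count eigenvalues of the overlap kernel, and in Section~\ref{sec:energy} we compute the energy of the trial states. The theorems are proved in Section~\ref{sec:final}. Appendix~\ref{app} treats the removal of the ultraviolet cutoff.

\section{Preliminaries}\label{sec:prelim}

\subsection{Fock space and magnetic translations}
Inner products are anti-linear in the first variable, and $T[\chi]$ denotes the quadratic form of $T$. A vector $\chi\in\cH$ is a sequence of symmetric functions $\chi^{(n)}\in L^2(\R^{3n};L^2(\R))$. We set $(a(k)\chi)^{(n)}=\sqrt{n+1}\,\chi^{(n+1)}(k,\cdot)$, so that
\[
 \int\mathrm dk\,\|a(k)\chi\|^2=\|\cN^{1/2}\chi\|^2.
\]
For $z\in\R^2$ define a unitary operator on $L^2(\R)$, and hence on $\cH$, by
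\[
 (W(z)v)(y)=e^{-iz_2y}v(y+z_1/B).
\]
Then $W(z)D_jW(z)^*=D_j+z_j$, and $W(z)W(z')$ equals $W(z+z')$ up to a phase. For $\chi\in\cH$, let $\Gamma_\chi$ be the operator on $\cF$ obtained from $|\chi\rangle\langle\chi|$ by the partial trace over $L^2(\R)$. The next lemma is a vector-valued form of Moyal's identity.

\begin{lemma}\label{lem:moyal}
The map $\cW_\chi F=\int\mathrm dz\,F(z)W(-z)\chi$ extends to a bounded operator from $L^2(\R^2)$ to $\cH$, and $\cW_\chi\cW_\chi^*=2\pi B\,(1\otimes\Gamma_\chi)$. In particular, for $\chi'\in\cH$,
\begin{equation}\label{eq:bessel}
 \|\cW_\chi F\|^2\le2\pi B\|\chi\|^2\|F\|^2,\qquad
 \int\mathrm dz\,|\ip{W(z)\chi}{\chi'}|^2\le2\pi B\|\chi\|^2\|\chi'\|^2.
\end{equation}
\end{lemma}

\begin{proof}
For $v,v'\in L^2(\R)$, Plancherel's theorem in $z_2$ and integration over $z_1$ give, weakly,
\[
 \int\mathrm dz\,|W(z)v\rangle\langle W(z)v'|=2\pi B\ip{v'}{v}\,1.
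\]
If $\chi=\sum_jv_j\otimes\Phi_j$ is a finite sum with orthonormal $v_j$, it follows that
\[
 \int\mathrm dz\,|W(-z)\chi\rangle\langle W(-z)\chi|=2\pi B\sum_j1\otimes|\Phi_j\rangle\langle\Phi_j|=2\pi B\,(1\otimes\Gamma_\chi).
\]
Since $\|\Gamma_\chi\|\le\|\chi\|^2$, this yields \eqref{eq:bessel} for such $\chi$. The general case follows by density.
\end{proof}

\subsection{Conventions and required inputs}
We keep $\alpha$ and $B$ fixed. It is convenient to allow a momentum parameter $\xi\in\R^3$. With $D=(D_1,D_2,0)$, put
\[
 p(\xi)=D+\xi-\Pf,\qquad K(\xi)=\tfrac12p(\xi)^2+\cN,\qquad H(\xi)=K(\xi)+\Phi(g).
\]
A real number $q$ is identified with $(0,0,q)$, in agreement with \eqref{eq:H}. The form domain $\cQ$ of $K(\xi)$ does not depend on $\xi$. We rely on three facts. The first two are proved in Appendix~\ref{app}.

\begin{enumerate}[label=\textbf{(I\arabic*)},leftmargin=3em]
\item\label{I:form} The operator $H(\xi)$ is self-adjoint with form domain $\cQ$. There is $b<\infty$ such that $H(\xi)+b\ge\frac12K(\xi)+1$ for all $\xi$. We write $R(\xi)=(H(\xi)+b)^{-1}$.

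\item\label{I:pull} For $\chi\in\cD(\cN^{1/2})$ and almost every $k$,
\[
 a(k)R(\xi)\chi=(H(\xi-k)+b+1)^{-1}\bigl(a(k)\chi-g(k)R(\xi)\chi\bigr).
\]

\item\label{I:kato} Let $T(s)$ be a self-adjoint holomorphic family of type (A), and let $\lambda$ be an isolated eigenvalue of $T(0)$ of finite multiplicity. For real $s$ near $0$ there are an eigenvalue $\lambda(s)$ of $T(s)$ and a normalized eigenvector, both real-analytic in $s$, with $\lambda(0)=\lambda$. See \cite[Chapter~VII, \S3]{Kato}.
\end{enumerate}

By \ref{I:form}, we have $\|e\cdot p(\xi)R(\xi)^{1/2}\|\le2$ for unit vectors $e\in\R^3$. Consequently the operator domain of $H(\xi)$ is independent of $\xi$, and on this domain
\begin{equation}\label{eq:shift}
 H(\xi+k)=H(\xi)+k\cdot p(\xi)+\tfrac12|k|^2.
\end{equation}
Furthermore, for $z\in\R^2$ and $q\in\R$,
\begin{equation}\label{eq:cov}
 H((z,q))=W(z)H(q)W(z)^*,\qquad p((z,q))=W(z)p(q)W(z)^*.
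\end{equation}
In particular, $H(\xi)\ge E_0$ for every $\xi\in\R^3$.

\begin{lemma}\label{lem:resolvent}
There is $C<\infty$ such that, for all $\xi,k\in\R^3$ and $\chi\in\cQ$,
\[
 \|R(\xi+k)-R(\xi)\|\le C|k|,\qquad
 \|R(\xi+k)^{1/2}\chi\|\le\frac C{1+|k|}\|(H(\xi)+b)^{1/2}\chi\|.
\]
The same holds with $b+1$ in place of $b$. Moreover, $R(\xi)\to0$ strongly as $|\xi|\to\infty$.
\end{lemma}

\begin{proof}
By \eqref{eq:shift} and the resolvent identity, the first norm is at most $2|k|+|k|^2/2$. It is also at most $2$. For the second bound, put $e=k/|k|$ and write
\[
 |k|\chi=e\cdot p(\xi+k)\chi-e\cdot p(\xi)\chi.
\]
Apply $R(\xi+k)^{1/2}$, and use $\|R(\xi+k)^{1/2}e\cdot p(\xi+k)\|\le2$ and $\|R(\xi+k)\|\le1$. The last claim follows because $\cQ$ is dense.
\end{proof}

\subsection{The spectrum below the threshold}
We obtain compactness from the pull-through formula \ref{I:pull}, in the spirit of \cite{GLL}.

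\begin{proposition}\label{prop:discrete}
Let $E_0\le\lambda<E_*$. The spectral projection $\Pi$ of $H(\xi)$ for $(-\infty,\lambda]$ has finite rank for every $\xi$. It vanishes if $|\xi_3|$ is sufficiently large.
\end{proposition}

\begin{proof}
Put $M=(H(\xi)+b)\Pi$ and $R_k=(H(\xi-k)+b+1)^{-1}$. Then
\[
 \|M\|\,\|R_k\|\le\frac{\lambda+b}{E_*+b}<1.
\]
Let $\chi\in\Ran\Pi$. Applying \ref{I:pull} to $M\chi$ gives $a(k)\chi=R_ka(k)M\chi-g(k)R_k\chi$. We iterate this identity. Since $\cN^{1/2}\Pi$ is bounded, the remainder $R_k^na(k)M^n\chi$ tends to zero in $L^2(\R^3;\cH)$. Hence
\begin{equation}\label{eq:Y}
 a(k)\chi=-g(k)Y(k)\chi,\qquad Y(k)=\sum_{n\ge1}R_k^n\,\Pi M^{n-1}.
\end{equation}
By Lemma~\ref{lem:resolvent}, $Y$ is Lipschitz in operator norm and $\|Y(k)\|\le C(1+|k|)^{-1}$. The constants do not depend on $\xi$.

As multiplication operators, $|\xi_3|^{1/2}\le|p_3(\xi)|^{1/2}+\mathrm d\Gamma(|k|^{1/2})$. If $\Ran\Pi$ contains a unit vector, taking the expectation yields
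\[
 |\xi_3|^{1/2}\le C+C\int\mathrm dk\,\frac{|k|^{1/2}g(k)^2}{(1+|k|)^2}<\infty.
\]
This proves the second claim.

For the first claim we show that the unit ball $\mathfrak B$ of $\Ran\Pi$ is precompact. As $\cN^{1/2}$ is bounded on $\mathfrak B$, it suffices to consider one component $\chi^{(n)}$. By \eqref{eq:Y}, the functions $k\mapsto a(k)\chi$ with $\chi\in\mathfrak B$ are dominated by a fixed $L^2$ function. They are also equicontinuous on compact subsets of $\R^3\setminus\{0\}$. By symmetry, the functions $\chi^{(n)}$ therefore have uniformly small tails in $(k_1,\dots,k_n)$ and are uniformly $L^2$-continuous under translations of these variables. The Kolmogorov--Riesz theorem shows that their components along any fixed $v\in L^2(\R)$ form a precompact subset of $L^2(\R^{3n})$.

It remains to control the variable $y$. On a region where all $|k_i|$ are bounded, $D-p(\xi)$ is bounded. The restriction of $D\chi^{(n)}$ to this region is thus bounded in norm, uniformly on $\mathfrak B$. Since $D_1^2+D_2^2$ has compact resolvent on $L^2(\R)$, finitely many of its eigenfunctions approximate $\chi^{(n)}$ to any given accuracy, uniformly on $\mathfrak B$. This proves precompactness.
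\end{proof}

The function $E$ is continuous by Lemma~\ref{lem:resolvent}. Proposition~\ref{prop:discrete} therefore gives a point $q_0$ with $E(q_0)=E_0$, and $E_0$ is an isolated eigenvalue of $H(q_0)$ of finite multiplicity. By \eqref{eq:shift} and \ref{I:kato}, there is an analytic branch
\[
 H(q_0+s)\psi_s=(E_0+h(s))\psi_s,\qquad\|\psi_s\|=1,\qquad h(0)=0.
\]
We choose $s_0>0$ so that $h\le\frac12$ for $|s|\le s_0$. Since $h\ge0$, we have $h'(0)=0$ and $h''(0)\ge0$. The Hellmann--Feynman formula $h'(s)=p_3(q_0+s)[\psi_s]$ and \eqref{eq:shift} give
\[
 0\le(H(q_0)-E_0)[\psi_s]=h(s)-sh'(s)+\tfrac12s^2=\tfrac12(1-h''(0))s^2+O(s^3).
\]
Hence $m\in[1,\infty]$, as claimed in the introduction. We will also use the triple of vectors
\[
 \zeta_s=p(q_0+s)\psi_s=(E_0+h(s)+b)\,p(q_0+s)R(q_0+s)\psi_s.
\]
It is continuous in $s$, by \eqref{eq:shift} and the resolvent identity.

\section{The one-phonon channel and basic properties}\label{sec:channel}

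This section adapts the construction of \cite[Section~3]{Schmidt} to the magnetic field. Fix $P\in\R$. We parametrize a slab of phonon momenta by
\[
 k=(z,P-q_0-s),\qquad z\in\R^2,\quad|s|\le s_0.
\]
Primed variables are related in the same way, and $h$ is regarded as a function of $k$. Set
\[
 \varphi_k=W(-z)\psi_s,\qquad\eta_k=W(-z)\zeta_s.
\]
Since $P-k=(-z,q_0+s)$, the relations \eqref{eq:cov} give
\begin{equation}\label{eq:phi}
 H(P-k)\varphi_k=(E_0+h(s))\varphi_k,\qquad p(P-k)\varphi_k=\eta_k.
\end{equation}
Let $f\in L^2$ have compact support in the slab. Define $Sf=\int\mathrm dk\,f(k)g(k)\varphi_k$. Define $Jf$ by $(Jf)^{(0)}=0$ and
\[
 (Jf)^{(n+1)}(k_1,\dots,k_{n+1})=\frac1{\sqrt{n+1}}\sum_{j=1}^{n+1}f(k_j)\,\varphi_{k_j}^{(n)}(k_1,\dots,\widehat{k_j},\dots,k_{n+1}),
\]
where the hat marks an omitted variable. Symmetrization is a contraction, so
\begin{equation}\label{eq:Jbound}
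 \|Jf\|^2\le\int\mathrm dk\,|f(k)|^2\|(\cN+1)^{1/2}\varphi_k\|^2\le C\|f\|^2.
\end{equation}
Directly from the definition,
\begin{equation}\label{eq:Jadj}
 \ip{Jf}{\chi}=\int\mathrm dk\,\overline{f(k)}\ip{\varphi_k}{a(k)\chi}\qquad(\chi\in\cD(\cN^{1/2})).
\end{equation}
Finally, put
\[
 G(k,k')=\bigl(H(P-k-k')+1-E_0-h(s')\bigr)^{-1}.
\]
This operator is self-adjoint, with norm at most $2$.

\begin{proposition}\label{prop:channel}
For $f,\tilde f$ as above, $Jf$ lies in the domain of $H(P)$, and
\begin{gather}
 (H(P)-E_*)Jf=J(hf)+Sf,\label{eq:intertwine}\\
 |\ip{Jf}{J\tilde f}-\ip f{\tilde f}|\le4\|gf\|_{L^1}\|g\tilde f\|_{L^1},\label{eq:almost}\\
 \ip{Jf}{Sf}=-\iint\mathrm dk\dd k'\,\overline{f(k)}f(k')g(k)g(k')\ip{\varphi_k}{G(k,k')\varphi_{k'}}.\label{eq:exchange}
\end{gather}
\end{proposition}

\begin{proof}
Let $\chi\in\cD(\cN^{1/2})$. Take the inner product of \ref{I:pull} with $\varphi_k$ and use \eqref{eq:phi}. This gives
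\[
 (E_*+h+b)\ip{\varphi_k}{a(k)R(P)\chi}+g(k)\ip{\varphi_k}{R(P)\chi}=\ip{\varphi_k}{a(k)\chi}.
\]
We multiply by $\overline{f(k)}$, integrate, and apply \eqref{eq:Jadj}. As $\chi$ ranges over a dense set, we find
\[
 Jf=R(P)\bigl(J((E_*+h+b)f)+Sf\bigr).
\]
This proves the domain statement and \eqref{eq:intertwine}.

Next, apply \ref{I:pull} with $\xi=P-k'$ to the eigenvector $\varphi_{k'}$. Solving for $a(k)\varphi_{k'}$ gives
\begin{equation}\label{eq:ptphi}
 a(k)\varphi_{k'}=-g(k)G(k,k')\varphi_{k'}
\end{equation}
for almost every $k$. Together with \eqref{eq:Jadj}, this yields \eqref{eq:exchange}. To compute $\ip{Jf}{J\tilde f}$, expand the two sums in each sector and separate equal from unequal indices. The result is
\[
 \ip{Jf}{J\tilde f}=\ip f{\tilde f}+\iint\mathrm dk\dd k'\,\overline{f(k)}\tilde f(k')\ip{a(k')\varphi_k}{a(k)\varphi_{k'}}.
\]
By \eqref{eq:ptphi} the last inner product is bounded by $4g(k)g(k')$. This justifies the summation over sectors and proves \eqref{eq:almost}.
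\end{proof}

\section{Counting states in the channel}\label{sec:counting}

Put $\cW=\cW_{\psi_0}$ and $\cG=\cW^*\cW$. This is a bounded non-negative operator on $L^2(\R^2)$ with kernel
\[
 \cG(z,z')=\ip{W(-z)\psi_0}{W(-z')\psi_0}.
\]
For a function $\theta$ on $\R^2$, let $\theta_L$ denote multiplication by $\theta(z/L)$. For a compact self-adjoint operator $T$ and $\tau>0$, let $n(\tau;T)$ be the number of its eigenvalues larger than $\tau$. We aim at the following bound.

\begin{proposition}\label{prop:szego}
Let $\theta\ge0$ be bounded and measurable with compact support. Let $Z_L$ be self-adjoint operators with $\|Z_L\|_{\HS}=o(L)$ as $L\to\infty$. Then, for every $\tau>0$,
\[
 \liminf_{L\to\infty}L^{-2}\,n(\tau;\theta_L\cG\theta_L-Z_L)\ge\frac1{2\pi B}\sum_j\bigl|\{x\in\R^2:2\pi Bw_j\theta(x)^2>\tau\}\bigr|.
\]
\end{proposition}

We use the moment method that is standard for Szeg\H{o}-type theorems; see \cite{FN} for a closely related setting. It rests on a commutator estimate.

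\begin{lemma}\label{lem:comm}
For $\theta$ as above, $\|\theta_L\cG\|_{\HS}=O(L)$ and $\|[\theta_L,\cG]\|_{\HS}=o(L)$.
\end{lemma}

\begin{proof}
We have $|\cG(z,z')|=\beta(z-z')$ with $\beta(z)=|\ip{\psi_0}{W(z)\psi_0}|$, and $\beta\in L^2(\R^2)$ by \eqref{eq:bessel}. Thus $\|\theta_L\cG\|_{\HS}=L\|\theta\|_2\|\beta\|_2$, and
\[
 \|[\theta_L,\cG]\|_{\HS}^2=L^2\int\mathrm dz\,\beta(z)^2\,\|\theta(\cdot+z/L)-\theta\|_2^2.
\]
The integral tends to zero by dominated convergence.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:szego}]
Put $T_L=\theta_L\cG\theta_L$ and let $\ell\ge2$. We turn $T_L^\ell$ into $\theta_L^\ell\cG^\ell\theta_L^\ell$ by moving the interior factors $\theta_L$ outwards, one step at a time. Each error term contains a commutator $[\theta_L,\cG]$, a separate factor $\theta_L\cG$ or $\cG\theta_L$, and otherwise only uniformly bounded operators. By Lemma~\ref{lem:comm} its trace norm is $o(L^2)$.

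By Lemma~\ref{lem:moyal}, $\cG^\ell=(2\pi B)^{\ell-1}\cW^*(1\otimes\Gamma_{\psi_0}^{\ell-1})\cW$. This non-negative operator has a continuous kernel, whose diagonal is the constant $(2\pi B)^{\ell-1}\sum_jw_j^\ell$. Therefore
\begin{equation}\label{eq:moments}
 \lim_{L\to\infty}L^{-2}\tr\Xi(T_L)=\frac1{2\pi B}\sum_j\int\mathrm dx\,\Xi\bigl(2\pi Bw_j\theta(x)^2\bigr)
\end{equation}
for $\Xi(t)=t^\ell$. Now let $\Xi$ be continuous and zero near the origin. Approximate $\Xi(t)/t^2$ uniformly by polynomials on $[0,2\pi B\|\theta\|_\infty^2]$, which contains the spectrum of $T_L$. The case $\ell=2$ controls the error on both sides, so \eqref{eq:moments} holds for this $\Xi$ as well. Letting $\Xi$ increase to the indicator of $(\tau,\infty)$ proves the proposition for $Z_L=0$.

In general, Weyl's inequality gives, for $\varepsilon>0$,
\[
 n(\tau;T_L-Z_L)\ge n(\tau+\varepsilon;T_L)-n(\varepsilon;Z_L)\ge n(\tau+\varepsilon;T_L)-\varepsilon^{-2}\|Z_L\|_{\HS}^2.
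\]
We let $L\to\infty$ and then $\varepsilon\downarrow0$.
\end{proof}

\section{Energy estimates on the channel and cross-terms}\label{sec:energy}

Fix a sequence $(P,\delta)$ as in Theorem~\ref{thm:count}. Put
\[
 L=\delta^{-1/8},\qquad A_\delta=H(P)-E_*+\delta,\qquad h_\delta=h+\delta,\qquad\kappa^2=\frac\alpha{2\pi^2},
\]
so that $g(k)=\kappa/|k|$ and $|P|/L\to\rho$. Fix also $r\in(0,1)$ and a non-negative $u\in C_c^\infty(\R)$ with $\int u=1$. Define
\[
 \Omega=\{x\in\R^2:r<|x|<1/r\},\qquad\sigma(x)=\frac{\mathbf 1_\Omega(x)}{\sqrt{|x|^2+\rho^2}},\qquad\tau_u=\int\mathrm ds\,\Bigl(1+\frac{s^2}{2m}\Bigr)u(s)^2.
\]
To $F\in L^2(L\Omega)$ we assign the trial state
\begin{equation}\label{eq:trial}
 \Psi_F=Jf-y,\qquad f(k)=L^4u(L^4s)F(z),\qquad y=S\bigl(2|k|^{-2}f\bigr).
\end{equation}
The vector $y$ describes the intermediate state in which the phonon has been absorbed. In this section, constants and error terms may depend on $r$ and $u$, but they are uniform in $F$.

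\begin{proposition}\label{prop:energy}
For large $L$, the linear map $F\mapsto\Psi_F$ takes values in the domain of $H(P)$. There are self-adjoint operators $Z_L$ on $L^2(L\Omega)$ with $\|Z_L\|_{\HS}=o(L)$ such that
\[
 L^4A_\delta[\Psi_F]=(\tau_u+o(1))\|F\|^2-\ip F{(4\kappa^2\sigma_L^2\cG\sigma_L^2-Z_L)F}.
\]
\end{proposition}

We record some bounds for later use. Uniformly for $z\in L\Omega$ and $L^4s\in\operatorname{supp}u$,
\begin{equation}\label{eq:support}
 |s|\le CL^{-4},\qquad0<h_\delta\le CL^{-8},\qquad C^{-1}L\le|k|\le CL,\qquad\frac L{|k|}=\sigma_L(z)+o(1).
\end{equation}
Moreover, $\|f\|\le CL^2\|F\|$ and $\|f\|_{L^1}\le CL\|F\|$. Let $\mu$ be a scalar function and $\chi_s$ a family of vectors. Applying \eqref{eq:bessel} for each $s$ and using $\int u=1$, we obtain
\begin{equation}\label{eq:synth}
 \Bigl\|\int\mathrm dk\,\mu(k)f(k)W(-z)\chi_s\Bigr\|\le C\sup|\mu|\,\sup\|\chi_s\|\,\|F\|,
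\end{equation}
with the suprema taken over the region in \eqref{eq:support}.

The first lemma treats all terms except the exchange term $\ip{Jf}{Sf}$.

\begin{lemma}\label{lem:direct}
For large $L$, the vector $\Psi_F$ lies in the domain of $H(P)$, and
\[
 L^4\bigl(A_\delta[\Psi_F]-\Re\ip{Jf}{Sf}\bigr)=(\tau_u+o(1))\|F\|^2-2\kappa^2\Re\ip F{\sigma_L\cG\sigma_L^3F}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:shift} and \eqref{eq:phi},
\[
 A_\delta\varphi_k=\bigl(\tfrac12|k|^2+h_\delta-1\bigr)\varphi_k+k\cdot\eta_k.
\]
The right side is continuous in $k$, and $A_\delta$ is closed. Hence $y$ lies in the domain of $A_\delta$, and
\[
 A_\delta y=Sf+\int\mathrm dk\,\frac{2g(k)}{|k|^2}f(k)\bigl((h_\delta-1)\varphi_k+k\cdot\eta_k\bigr).
\]
From \eqref{eq:synth} we get $\|y\|\le CL^{-3}\|F\|$ and $\|A_\delta y-Sf\|\le CL^{-2}\|F\|$. Therefore
\[
 A_\delta[y]=\Re\ip{Sf}y+O(L^{-5})\|F\|^2.
\]
By \eqref{eq:intertwine}, $A_\delta Jf=J(h_\delta f)+Sf$. Expanding the form thus gives
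\begin{align*}
 A_\delta[\Psi_F]-\Re\ip{Jf}{Sf}
 &=\Re\ip{Jf}{J(h_\delta f)}-2\Re\ip{J(h_\delta f)}y\\
 &\quad-\Re\ip{Sf}y+O(L^{-5})\|F\|^2.
\end{align*}

We consider the three inner products on the right in turn. By \eqref{eq:almost}, the first differs from $\ip f{h_\delta f}$ by $O(L^{-8})\|F\|^2$. Since $h(s)=s^2/(2m)+O(s^3)$,
\[
 L^4\ip f{h_\delta f}=\|F\|^2\int\mathrm ds\,u(s)^2\bigl(1+L^8h(L^{-4}s)\bigr)=(\tau_u+o(1))\|F\|^2.
\]
The second is $O(L^{-9})\|F\|^2$ by \eqref{eq:Jbound}. For the third, we use \eqref{eq:support}, \eqref{eq:synth} and $\psi_s\to\psi_0$ to obtain
\[
 \|L\,Sf-\kappa\cW\sigma_LF\|+\|L^3y-2\kappa\cW\sigma_L^3F\|=o(1)\|F\|.
\]
Hence $L^4\ip{Sf}y=2\kappa^2\ip F{\sigma_L\cG\sigma_L^3F}+o(1)\|F\|^2$.
\end{proof}

The exchange term has the same leading behavior.

\begin{lemma}\label{lem:exchange}
There are operators $X_L$ on $L^2(L\Omega)$ with $\|X_L\|_{\HS}=o(L)$ such that
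\[
 L^4\ip{Jf}{Sf}=-2\kappa^2\ip F{\sigma_L^3\cG\sigma_LF}+\ip F{X_LF}.
\]
\end{lemma}

\begin{proof}
Abbreviate $G=G(k,k')$, and put
\[
 d=1+\tfrac12|k|^2,\qquad d'=1+h(s)-h(s')+\tfrac12|k'|^2.
\]
We use \eqref{eq:shift} to expand $H(P-k-k')$ around $P-k'$ and around $P-k$. With \eqref{eq:phi}, this gives
\[
 G^{-1}\varphi_{k'}=d\,\varphi_{k'}-k\cdot\eta_{k'},\qquad G^{-1}\varphi_k=d'\varphi_k-k'\cdot\eta_k.
\]
Apply $G$ to both identities. Inserting the first and then the second into $\ip{\varphi_k}{G\varphi_{k'}}$, we find
\begin{equation}\label{eq:three}
 \ip{\varphi_k}{G\varphi_{k'}}=\frac{\ip{\varphi_k}{\varphi_{k'}}}d+\frac{\ip{\varphi_k}{k\cdot\eta_{k'}}}{dd'}+\frac{\ip{k'\cdot\eta_k}{G\,k\cdot\eta_{k'}}}{dd'}.
\end{equation}
For fixed $s,s'$ we regard each term as a function of $(z,z')$, and we write $\|\cdot\|_2$ for the norm of $L^2(L\Omega\times L\Omega)$. All estimates below are uniform for $L^4s,L^4s'\in\operatorname{supp}u$.

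Using \eqref{eq:bessel} in one variable and $|L\Omega|\le CL^2$ in the other, we have
\begin{equation}\label{eq:L2}
 \bigl\|\ip{W(-z)\chi}{W(-z')\chi'}\bigr\|_2\le CL\|\chi\|\|\chi'\|.
\end{equation}
Since $\psi_s,\psi_{s'}\to\psi_0$ and $L^2/d=2\sigma_L(z)^2+o(1)$, the first term in \eqref{eq:three} differs from $2L^{-2}\sigma_L(z)^2\cG(z,z')$ by $o(L^{-1})$ in this norm. The second term has norm $O(L^{-2})$, again by \eqref{eq:L2}.

The third term is bounded pointwise by $CL^{-2}\sum_{i,j}|\ip{\eta_{k,i}}{G\eta_{k',j}}|$, where $i,j$ label the three components. Put $q=2q_0+s+s'-P$. Then $P-k-k'=(-z-z',q)$, and \eqref{eq:cov} gives
\[
 G=W(-z-z')G_0W(-z-z')^*,\qquad G_0=\bigl(H(q)+1-E_0-h(s')\bigr)^{-1}.
\]
The operator $G_0$ does not depend on $z$ or $z'$. By the composition rule for $W$,
\[
 |\ip{\eta_{k,i}}{G\eta_{k',j}}|=|\ip{W(z')\zeta_{s,i}}{G_0W(z)\zeta_{s',j}}|.
\]
We integrate over $z'$ with \eqref{eq:bessel}. Since $G_0^2\le CR(q)^2$, another use of \eqref{eq:cov} yields
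\[
 \int\mathrm dz'\,|\ip{\eta_{k,i}}{G\eta_{k',j}}|^2\le C\|G_0W(z)\zeta_{s',j}\|^2\le C\|R((-z,q))\zeta_{s',j}\|^2.
\]
Here $|z|\ge rL$ and $\zeta_{s'}\to\zeta_0$. By Lemma~\ref{lem:resolvent}, the right side tends to zero uniformly for $z\in L\Omega$. Integration over $z$ shows that the third term has norm $o(L^{-1})$.

Finally, $L^2g(k)g(k')=\kappa^2\sigma_L(z)\sigma_L(z')+o(1)$. Altogether,
\[
 \bigl\|L^4g(k)g(k')\ip{\varphi_k}{G\varphi_{k'}}-2\kappa^2\sigma_L(z)^3\cG(z,z')\sigma_L(z')\bigr\|_2=o(L).
\]
In \eqref{eq:exchange} this kernel is averaged over $s$ and $s'$ with the probability density $L^8u(L^4s)u(L^4s')$. The claim follows from Minkowski's inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:energy}]
Add the results of Lemmas~\ref{lem:direct} and~\ref{lem:exchange}. We have
\[
 \sigma_L^3\cG\sigma_L-\sigma_L^2\cG\sigma_L^2=\sigma_L^2[\sigma_L,\cG]\sigma_L.
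\]
By Lemma~\ref{lem:comm}, this operator and its adjoint have Hilbert--Schmidt norm $o(L)$. We collect them, together with the self-adjoint part of $X_L$, in $Z_L$.
\end{proof}

\section{Proofs of the main results}\label{sec:final}

\begin{proof}[Proof of Theorem \ref{thm:count}]
Fix $r$ and $u$ as in Section~\ref{sec:energy}, and let $\tau>\tau_u$. Put $\theta=2\kappa\sigma^2$, and extend $Z_L$ by zero to $L^2(\R^2)$. Let $\mathcal V_L\subset L^2(L\Omega)$ be spanned by the eigenvectors of $\theta_L\cG\theta_L-Z_L$ with eigenvalue larger than $\tau$. By Proposition~\ref{prop:energy}, for large $L$,
\[
 A_\delta[\Psi_F]<0\qquad\text{for all }F\in\mathcal V_L\setminus\{0\}.
\]
In particular, $F\mapsto\Psi_F$ is injective on $\mathcal V_L$. The spectrum below $E_*$ is discrete by Proposition~\ref{prop:discrete}, so the min-max principle gives $N(P,\delta)\ge\dim\mathcal V_L$. Since $\delta^{1/4}=L^{-2}$ and $4\kappa^2=2\alpha/\pi^2$, Proposition~\ref{prop:szego} yields
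\[
 \liminf\delta^{1/4}N(P,\delta)\ge\frac1{2\pi B}\sum_j\Bigl|\Bigl\{x\in\Omega:\frac{4\alpha Bw_j}{\pi(|x|^2+\rho^2)^2}>\tau\Bigr\}\Bigr|.
\]
The left side does not depend on $r$, $u$ or $\tau$. Letting $r\downarrow0$, the right side increases to
\[
 \sum_j\left(\sqrt{\frac{\alpha w_j}{\pi B\tau}}-\frac{\rho^2}{2B}\right)_+.
\]
Now choose $u$ proportional to $\vartheta(s)/(1+s^2/2m)$, where $\vartheta\in C_c^\infty(\R)$ and $0\le\vartheta\le1$. Then
\[
 \tau_u\le\left(\int\frac{\vartheta(s)\dd s}{1+s^2/2m}\right)^{-1}.
\]
As $\vartheta\uparrow1$, the right side tends to $1/(\pi\sqrt{2m})$, which is zero if $m=\infty$. We may therefore let $\tau$ decrease to this value, and \eqref{eq:count} follows.

To prove \eqref{eq:gap}, choose $\rho>0$ with $\rho^8<32\,mw_1^2\alpha^2B^2$. The term $j=1$ in \eqref{eq:count} is then positive. Take any sequence with $|P|\to\infty$, and put $\delta=(\rho/|P|)^8$. Eventually $N(P,\delta)\ge1$, which means that $P^8(E_*-E(P))>\rho^8$.
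\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $P$ and apply \eqref{eq:count} with $\rho=0$. Since $m\ge1$ and $\sum_j\sqrt{w_j}\ge\sum_jw_j=1$,
\[
 \liminf_{\delta\downarrow0}\delta^{1/4}N(P,\delta)\ge2^{1/4}\sqrt{\alpha/B}.
\]
Thus there are infinitely many eigenvalues below $E_*$. By Proposition~\ref{prop:discrete}, the spectrum below $E_*$ is discrete and can accumulate only at $E_*$. Hence $\inf\spec_{\mathrm{ess}}H(P)=E_*$, and $E(P)=\lambda_1(P)$ is an eigenvalue. Finally, let $0<c<2^{1/4}\sqrt{\alpha/B}$. For large $n$ we have $N(P,c^4n^{-4})\ge n$, that is, $E_*-\lambda_n(P)>c^4n^{-4}$. This proves \eqref{eq:main}.
\end{proof}

\appendix

\section{Basic properties of the magnetic Fr\"ohlich Hamiltonian}\label{app}

The arguments for \ref{I:form} and \ref{I:pull} are well known for $B=0$; see \cite{LY,GW,Moller}. We give them here because the components of $p(\xi)$ do not commute. Put $g_\Lambda=g\mathbf 1_{\{|k|\le\Lambda\}}$ and $H_\Lambda(\xi)=K(\xi)+\Phi(g_\Lambda)$. For finite $\Lambda$, this operator is self-adjoint on $\cD(K(\xi))$ by the Kato--Rellich theorem.

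\begin{proof}[Proof of \ref{I:form}]
We use the commutator method of Lieb and Yamazaki \cite{LY}. For $\Lambda<\Lambda'<\infty$, put $f_j(k)=k_j|k|^{-2}(g_{\Lambda'}-g_\Lambda)(k)$. Then $\sum_j\|f_j\|^2\le2\alpha/(\pi\Lambda)$. The relation $a(k)p(\xi)=(p(\xi)-k)a(k)$ gives
\[
 a(g_{\Lambda'}-g_\Lambda)=\sum_{j=1}^3\bigl(p_j(\xi)a(f_j)-a(f_j)p_j(\xi)\bigr)
\]
as forms on $\cQ$. No two components of $p(\xi)$ are interchanged here. By the Cauchy--Schwarz inequality,
\[
 |\Phi(g_{\Lambda'}-g_\Lambda)[\chi]|\le4\sqrt{\frac{2\alpha}{\pi\Lambda}}\,\|p(\xi)\chi\|\,\|(\cN+1)^{1/2}\chi\|\le C\Lambda^{-1/2}(K(\xi)+1)[\chi].
\]
Hence $\Phi(g)=\lim_{\Lambda\to\infty}\Phi(g_\Lambda)$ exists as a form on $\cQ$. Choose $\Lambda_0$ with $C\Lambda_0^{-1/2}\le\frac14$, and use $\pm\Phi(g_{\Lambda_0})\le\frac14\cN+4\|g_{\Lambda_0}\|^2$. It follows that
\[
 \pm\Phi(g_\Lambda)\le\tfrac12K(\xi)+b-1
\]
for all $\Lambda\in[\Lambda_0,\infty]$ and all $\xi$, with a suitable $b$. The KLMN theorem now gives \ref{I:form}. We also obtain
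\[
 \pm(H(\xi)-H_\Lambda(\xi))\le C\Lambda^{-1/2}(H(\xi)+b).
\]
Therefore $R_\Lambda(\xi)=(H_\Lambda(\xi)+b)^{-1}$ converges in norm to $R(\xi)$, uniformly in $\xi$.
\end{proof}

\begin{proof}[Proof of \ref{I:pull}]
First let $\Lambda\ge\Lambda_0$ be finite, and put $\chi_\Lambda=R_\Lambda(\xi)\chi$. On each particle sector,
\[
 a(k)K(\xi)=(K(\xi-k)+1)a(k),\qquad a(k)\Phi(g_\Lambda)=\Phi(g_\Lambda)a(k)+g_\Lambda(k).
\]
Let $\chi'$ be a finite sum of products of a Schwartz function of $y$ and a finite-particle vector with bounded, compactly supported components. Then, for almost every $k$,
\[
 \ip{(H_\Lambda(\xi-k)+b+1)\chi'}{a(k)\chi_\Lambda}=\ip{\chi'}{a(k)\chi-g_\Lambda(k)\chi_\Lambda}.
\]
The graph norms of the operators $H_\Lambda(\xi-k)$ are all equivalent, so a countable set of such $\chi'$ is a core for all of them. By self-adjointness,
\[
 a(k)\chi_\Lambda=(H_\Lambda(\xi-k)+b+1)^{-1}\bigl(a(k)\chi-g_\Lambda(k)\chi_\Lambda\bigr)
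\]
for almost every $k$. Now let $\Lambda\to\infty$. Since $g$ is locally square integrable, the right side converges in $L^2_{\mathrm{loc}}(\R^3;\cH)$ to the right side of \ref{I:pull}. Since $\chi_\Lambda\to R(\xi)\chi$, the left side converges to $a(k)R(\xi)\chi$ in $L^2$ on each particle sector.
\end{proof}

\end{document}
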